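\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,bm}
\usepackage{algorithm,algpseudocode}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\spn}{span}

\title{\bf Unimodular games: the core and the nucleolus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A matrix is totally unimodular if all its minors are $0$ or $\pm1$.
We study cost sharing in the linear programs that such matrices define.
A cooperative game is called unimodular if every player switches one variable on or off, and a coalition pays the best value attained by one of several totally unimodular programs.
Assignment games, permutation games, simple flow games, shortest path games, and all packing and covering games with a totally unimodular matrix are of this kind.
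We prove that the nucleolus of every unimodular game can be computed in strongly polynomial time, whether or not the core is empty.
For this purpose we show that a totally unimodular integer program stays solvable in strongly polynomial time when one value of a linear map into an arbitrary abelian group is forbidden.
This extends the theorem of Artmann, Weismantel and Zenklusen on parity constraints.
We also show that a simple core is not enough: the nucleolus of the fractional arboricity game is NP-hard to compute, even on planar graphs for which the core is a line segment.
\end{abstract}

\section{Introduction}
Total unimodularity and submodularity are the two classical reasons why a combinatorial problem can be solved as a linear program.
Both give rise to cooperative games, in which the players own parts of the problem and share its optimal cost.
The arboricity game of Xiao and Fang \cite{XF23} comes from a matroid and belongs to the second family.
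Here we treat the first family as a whole.
In a unimodular game, each player controls one $0/1$ variable of a totally unimodular program, and a coalition optimizes over the remaining variables, choosing among several programs if more than one is given.

The core and the nucleolus are the two most studied rules for sharing such a cost.
The nucleolus is obtained from a sequence of exponentially large linear programs, known as Maschler's scheme \cite{MPS79}, and efficient algorithms have mostly been designed one game at a time.
Within the unimodular family, they are known for assignment games \cite{SR94}, cyclic permutation games \cite{SRT05}, simple flow games \cite{DFS09,PRB06}, flow games with public arcs \cite{LuXF26} and shortest path games \cite{BB19}.
Further positive results concern matching games \cite{KPT20}, coloring games on chordal graphs \cite{Okam08}, arboricity games \cite{XF23,EE26} and matroid covering games \cite{LiuXF26}.
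The problem is NP-hard for minimum spanning tree games \cite{FKK98}, capacitated flow games \cite{DFS09} and bipartite $3$-matching games \cite{KTZ21}, where a player controls more than one unit.
Two general methods are available.
K\"onemann and Toth \cite{KT20} handle games whose minimum excess is found by dynamic programming.
Ebert and Ellerbrock \cite{EE26} reduce the nucleolus to finding a coalition of minimum excess among those with a non-zero sum of given labels, and they show that this can be strictly harder than minimizing the excess.
So a good description of the core does not by itself lead to the nucleolus.

We make three contributions.
The first is a strongly polynomial algorithm for the nucleolus of every unimodular game (Theorem~\ref{thm:main}).
It contains the unimodular cases listed above.
It also covers all packing and covering games of Deng, Ibaraki and Nagamochi \cite{DIN99} with a totally unimodular matrix, for which we know of no earlier polynomial algorithm.
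When the core is nonempty, it suffices that the feasible sets of the packing or covering problem have a totally unimodular description (Corollary~\ref{cor:partition}).
The second is the underlying theorem on integer programs with a non-zero constraint (Theorem~\ref{thm:nonzero}).
For the group of order two, this is the parity theorem behind the bimodular algorithm of Artmann, Weismantel and Zenklusen \cite{AWZ17}.
We follow their plan of passing to a cone and applying Seymour's decomposition, which was also used for minimum cycle bases by Golynski and Horton \cite{GH02} and for congruency constraints by N\"agele, Santiago and Zenklusen \cite{NSZ22}.
The nucleolus requires infinite groups, where labels cannot be enumerated, and we show that two labels for each interface vector suffice.
The third concerns the fractional arboricity game, for which Xiao and Fang observed that their algorithm fails.
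We prove that its nucleolus is NP-hard to compute (Theorem~\ref{thm:hard}), although its core is as easy as that of the arboricity game.

The paper proceeds as follows.
Section~\ref{sec:prelim} fixes the terminology.
Section~\ref{sec:poly} collects results on total unimodularity.
Section~\ref{sec:core} defines unimodular games and describes their cores.
Section~\ref{sec:nonzero} solves integer programs with a non-zero constraint.
Section~\ref{sec:nucleolus} computes the nucleolus.
Section~\ref{sec:fractional} treats the fractional arboricity game, and Section~\ref{sec:conclusion} closes with an open problem.

\section{Preliminaries}\label{sec:prelim}
A \emph{cost game} $\Gamma=(N,\gamma)$ has a set $N$ of $n\ge2$ players and a function $\gamma:2^N\to\mathbb Q$ with $\gamma(\emptyset)=0$.
Subsets of $N$ are \emph{coalitions}.
We write $\bm\chi^S$ for the incidence vector of $S$, and $x(S)=\bm x\cdot\bm\chi^S$.
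A profit game $v$ is treated as the cost game $-v$, with all payoffs negated.

Fix bounds $\ell_i\in\mathbb Q\cup\{-\infty\}$ and $u_i\in\mathbb Q\cup\{+\infty\}$.
The set of \emph{allocations} is
\[
X=\{\bm x\in\mathbb R^N: x(N)=\gamma(N),\ \ell_i\le x_i\le u_i\ \ \forall\, i\in N\},
\]
and we assume that it is nonempty.
This includes the nonnegative allocations of \cite{XF23}, the individually rational ones, and the case without bounds.
The \emph{excess} of $S$ at $\bm x$ is $e(S,\bm x)=\gamma(S)-x(S)$.
The \emph{core} consists of the allocations with no negative excess.
List the excesses of the nonempty proper coalitions in non-decreasing order.
The \emph{nucleolus} $\bm\eta$ is the allocation for which this list is lexicographically largest.
It exists and is unique \cite{Schm69}, because the allocations whose excesses are all at least a given number form a compact convex set.
It belongs to the core whenever the core is nonempty.

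Inserting the same numbers into two sorted lists does not change which of them is larger.
This gives the only other property of the nucleolus that we need.

\begin{lemma}\label{lem:lex}
Let $\bm\eta\in Y\subseteq X$, and let $\mathcal S$ be a nonempty family of nonempty proper coalitions.
If every coalition outside $\mathcal S$ has constant excess on $Y$, then $\bm\eta$ maximizes $\min_{S\in\mathcal S}e(S,\bm x)$ over $\bm x\in Y$.
\end{lemma}

An algorithm is \emph{strongly polynomial} if it uses polynomial space and its number of arithmetic operations is polynomial in the number of input entries.
We use the following three results.

\begin{theorem}[Tardos \cite{Tard86}]\label{thm:tardos}
A linear program whose matrix has integral entries bounded by a polynomial in its dimensions can be solved in strongly polynomial time.
For a program in standard form with a finite optimum, an optimal basis can be found as well.
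\end{theorem}

\begin{theorem}[Frank and Tardos \cite{FT87}]\label{thm:FT}
Given $\bm\theta\in\mathbb Q^k$ and a positive integer $H$, one can find $\bm\theta'\in\mathbb Z^k$ such that $\bm\zeta\cdot\bm\theta$ and $\bm\zeta\cdot\bm\theta'$ have the same sign for all $\bm\zeta\in\mathbb Z^k$ with $\|\bm\zeta\|_1\le H$.
The size of $\bm\theta'$ and the number of arithmetic operations are polynomial in $k$ and $\log H$, and the space used is polynomial.
\end{theorem}

\begin{theorem}[Gr\"otschel, Lov\'asz and Schrijver {\cite[Lemma 6.5.15]{GLS88}}]\label{thm:GLS}
Let a linear program with a finite optimum have constraints of size at most $\varphi$, given by a separation oracle that returns a violated constraint.
In time polynomial in $\varphi$ and the size of the objective, and with polynomially many oracle calls, one can find an optimal dual solution supported on linearly independent constraints returned by the oracle.
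\end{theorem}

\section{Polyhedral results on total unimodularity}\label{sec:poly}
This section puts known facts into the form used later.
Our reference for them is \cite[Chapters 19 and 20]{Schr86}.

A \emph{configuration} is a finite family $(\bm m_e)_{e\in E}$ of rational vectors, with repetitions allowed.
A \emph{dependency} is a vector $\bm z\in\mathbb R^E$ with $\sum_e z_e\bm m_e=\bm 0$.
A \emph{circuit} is a minimal support of a nonzero dependency.
A circuit $C$ is \emph{directed} if $\sum_{e\in C}\bm m_e=\bm0$.
The configuration is \emph{unimodular} if every circuit is the support of a dependency with entries $0,\pm1$.

The columns of a totally unimodular matrix form a unimodular configuration.
Conversely, writing a unimodular configuration in a basis chosen from its own vectors gives a matrix $[I\ T]$ with $T$ totally unimodular.
A configuration stays unimodular if we delete vectors, add copies or negatives of vectors, or pass to the quotient by the span of some of its vectors.
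In a unimodular configuration, parallel nonzero vectors are equal up to sign.
The \emph{order} of a configuration is the number of its distinct nonzero vectors, counted up to sign.

\begin{lemma}\label{lem:decomp}
In a unimodular configuration, every nonnegative integral dependency is a nonnegative integral combination of the incidence vectors of at most $|E|$ directed circuits.
Such a combination can be found in strongly polynomial time.
\end{lemma}

\begin{proof}
Let $\bm z\ne\bm0$ be a nonnegative dependency.
If its support is not a circuit, then the support properly contains a circuit.
Add to $\bm z$ a multiple of the dependency of that circuit, so that one entry vanishes and none becomes negative.
Repeating this leads to a circuit with a positive dependency, that is, to a directed circuit $C$.
Subtract $(\min_{e\in C}z_e)\bm\chi^C$ from the original vector and continue with a smaller support.
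\end{proof}

\begin{theorem}[Cook, Gerards, Schrijver and Tardos \cite{CGST86}]\label{thm:prox}
Let $M$ be a totally unimodular matrix with $D$ columns.
Suppose that $\min\{\bm c\cdot\bm z:M\bm z\le\bm b\}$ and $\min\{\bm c\cdot\bm z:M\bm z\le\bm b'\}$ are finite.
Then every optimal solution of the first program is within $\ell_\infty$-distance $D\|\bm b-\bm b'\|_\infty$ of an optimal solution of the second.
\end{theorem}

\begin{theorem}[Seymour \cite{Seym80}; see {\cite[Section 19.4 and Chapter 20]{Schr86}}]\label{thm:seymour}
Given a totally unimodular matrix $T$, one can reach one of the following outcomes in polynomial time.
\begin{enumerate}
\item[(i)] $T$ or its transpose is represented as a network matrix.
\item[(ii)] $T$ has five rows and five columns.
\item[(iii)] By pivots, permutations and sign changes of rows and columns, $T$ is brought into one of the forms
\[
\begin{pmatrix}A_1&0\\0&A_2\end{pmatrix},\qquad
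\begin{pmatrix}A_1&\bm a_1\bm r_2\\0&A_2\end{pmatrix},\qquad
\begin{pmatrix}A_1&\bm a_1\bm r_2\\ \bm a_2\bm r_1&A_2\end{pmatrix},
\]
where the $\bm a_i$ are nonzero columns and the $\bm r_i$ are nonzero rows.
The number of rows plus columns of each $A_i$ is at least $1$, $2$ and $4$, respectively.
In the second and third forms, respectively, the following summands are totally unimodular:
\[
\begin{pmatrix}A_1&\bm a_1\end{pmatrix},\ \begin{pmatrix}\bm r_2\\A_2\end{pmatrix}
\qquad\text{and}\qquad
\begin{pmatrix}A_1&\bm a_1&\bm a_1\\ \bm r_1&0&1\end{pmatrix},\
\begin{pmatrix}1&0&\bm r_2\\ \bm a_2&\bm a_2&A_2\end{pmatrix}.
\]
\end{enumerate}
\end{theorem}

We restate the theorem without coordinates.
Let $V$ be a unimodular configuration of nonzero, pairwise non-parallel vectors.
A \emph{split} of $V$ is a partition $V=V_1\cup V_2$ together with a set $R$ such that
\begin{itemize}
\item $R$ is $\emptyset$, or $\{\bm p\}$ with $\bm p\neq\bm0$, or $\{\bm p,\bm q,\bm p+\bm q\}$ with $\bm p,\bm q$ linearly independent;
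\item $\spn V_1\cap\spn V_2\subseteq\spn R$, and both $V_1\cup R$ and $V_2\cup R$ are unimodular;
\item $|R|<|V_1|\le|V_2|$.
\end{itemize}
A \emph{tension} of a digraph assigns to each arc $(v,v')$ the number $\pi(v')-\pi(v)$, for some vertex potential $\pi$.

\begin{corollary}\label{cor:split}
If $|V|>10$, then one can find in polynomial time either a split of $V$, or a digraph with arc set $V$ whose circulations, or whose tensions, are exactly the dependencies of $V$.
\end{corollary}

\begin{proof}
Write $V$ as $[I\ T]$ and apply Theorem~\ref{thm:seymour}.
Outcome (i) gives the digraph, and outcome (ii) is excluded.
The operations in (iii) only change the basis and the order and signs of the vectors.
Let $V_i$ consist of the unit vectors of the rows of $A_i$ and the columns of $T$ through $A_i$.

In the third form, put $\bm p=(\bm a_1;\bm0)$, $\bm q=(\bm 0;\bm a_2)$ and $R=\{\bm p,\bm q,\bm p+\bm q\}$.
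The vectors of $V_1$ have the shape $(\bm y;t\bm a_2)$, and those of $V_2$ have the shape $(t\bm a_1;\bm y)$.
Hence the two spans meet within $\spn R$.
In the coordinates $(\bm y;t)$, the set $V_1\cup R$ consists of the unit vectors and the columns of the first summand.
In the coordinates $(t;\bm y)$, the same holds for $V_2\cup R$ and the second summand.
So both are unimodular.
The second form is handled in the same way with $R=\{\bm p\}$, and the first with $R=\emptyset$.
In all cases $|V_i|>|R|$, and we rename the smaller part $V_1$.
\end{proof}

\section{Unimodular games and their cores}\label{sec:core}
A \emph{unimodular program} on $N$ has variables $\bm z=(\bm s,\bm y)$, where $\bm s\in\mathbb R^N$.
It consists of a rational objective $d+\bm c\cdot\bm z$ and a polyhedron $P=\{\bm z:M\bm z\le\bm b\}$ with $M$ totally unimodular and $\bm b$ integral.
The constraints $\bm0\le\bm s\le\bm1$ are always included.
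A list of such programs, indexed by $j$, defines the set function
\begin{equation}\label{eq:f}
f(S)=\min_j\ \min\{d_j+\bm c_j\cdot\bm z:\ \bm z\in P_j,\ \bm s=\bm\chi^S\}.
\end{equation}
We call $f$ a \emph{unimodular function} if $f(\emptyset)=0$ and $f$ never takes the value $-\infty$.
The inner minimum is then attained at an integral point whenever it is finite.
A \emph{unimodular game} is a game whose cost function is a finite unimodular function, and its input is the list of programs.

\begin{example}\label{ex:games}
\upshape
The following games are unimodular.
We use that total unimodularity survives the addition of unit rows, unit columns, and copies or negatives of rows and columns.
\begin{enumerate}
\item[(a)] The covering games $\min\{\bm c\cdot\bm y:A\bm y\ge\bm\chi^S,\ \bm y\ge\bm0\}$ and the packing games $\max\{\bm c\cdot\bm y:A\bm y\le\bm\chi^S,\ \bm y\ge\bm0\}$ of \cite{DIN99}, with $A$ totally unimodular.
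Assignment games are an example.
The same holds for linear production games \cite{Owen75} with a totally unimodular matrix in which each player supplies one unit of one resource.
\item[(b)] Flow games in which each player owns an arc of unit capacity, expressed by $y_e\le s_e$.
There may be arc costs and public arcs of integral capacity, provided that the empty coalition earns nothing.
Shortest path games need two programs, one for using a path and one for doing nothing.
\item[(c)] Permutation games, with constraints $\sum_j y_{ij}=s_i=\sum_j y_{ji}$ and $\bm y\ge\bm0$.
The column of $s_i$ is the negative of the column of $y_{ii}$.
\item[(d)] Minimum coloring games on graphs with a totally unimodular clique matrix $A$, such as bipartite graphs and their line graphs.
These graphs are perfect, so the cost of $S$ is the least $k$ with $A\bm\chi^S\le k\bm1$.
We take one program for each $k\le n$.
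\end{enumerate}
\end{example}

Let $D$ be the largest number of variables in any of the programs.

\begin{lemma}\label{lem:normal}
In strongly polynomial time, the programs of a unimodular function can be replaced by programs that define the same function, such that each $P_j$ is a nonempty subset of $[-D,D]^{D_j}$, where $D_j$ is its number of variables, and $\|\bm b_j\|_\infty\le D^2$.
\end{lemma}

\begin{proof}
Discard the infeasible programs and consider one of the others.
It has an integral point, and all its recession directions have $\bm s=\bm0$.
Since $f>-\infty$, its objective is bounded below.
Find an integral optimum $(\bm s^0,\bm y^0)$ by Theorem~\ref{thm:tardos}, and translate $\bm y$ so that $\bm y^0=\bm0$.
This changes only $\bm b$ and $d$, and now every entry of $\bm b$ is at least $-D$.
Fixing $\bm s=\bm\chi^S$ changes the right-hand side by at most one in each entry.
By Theorem~\ref{thm:prox}, adding the constraints $-D\le y_i\le D$ does not change the optimal value for any $S$.
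After that, every entry of $\bm b$ above $D^2$ belongs to a redundant row and can be lowered to $D^2$.
\end{proof}

From now on the programs are assumed to be normalized in this way.
The core is described by linear programming duality, as in \cite{DIN99,Owen75}.

\begin{theorem}\label{thm:core}
Let $f$ be a unimodular function.
A vector $\bm x$ satisfies $x(S)\le f(S)$ for all $S$ if and only if, for every $j$, there is a vector $\bm\pi_j\ge\bm0$ with
\[
M_j^{\top}\bm\pi_j=(\bm x,\bm0)-\bm c_j,\qquad \bm b_j\cdot\bm\pi_j\le d_j.
\]
Consequently, one can optimize over these vectors $\bm x$, and test the core of a unimodular game for nonemptiness, in strongly polynomial time.
\end{theorem}

\begin{proof}
Each $P_j$ is an integral polytope.
So the inequalities hold if and only if $\max\{\bm x\cdot\bm s-\bm c_j\cdot\bm z:\bm z\in P_j\}\le d_j$ for every $j$.
Dualize these programs.
The resulting system has a matrix with integral entries bounded by $D^2$, so Theorem~\ref{thm:tardos} applies.
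\end{proof}

This description does not extend to the later rounds of Maschler's scheme.
They only involve the coalitions outside a linear subspace, and that subspace need not correspond to a face of $P_j$.
The next section deals with this difficulty.

\section{Non-zero integer programs}\label{sec:nonzero}
This section does not involve games and can be read on its own.
Subsection~\ref{sec:cone} reduces the problem to finding a directed circuit.
Subsection~\ref{sec:base} finds that circuit in the two cases that come from digraphs.
Subsection~\ref{sec:splits} removes one side of a split, and Subsection~\ref{sec:recursion} assembles the algorithm.

Throughout the section, $\mathbb G$ is an abelian group.
Sums, integer multiples and equality tests in $\mathbb G$ count as arithmetic operations.
Every element $e$ of a configuration has a rational cost $c_e$ and a \emph{label} $g_e\in\mathbb G$.
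An integral vector $\bm z$ has cost $\bm c\cdot\bm z$ and label $g(\bm z)=\sum_e z_eg_e$, and sets are identified with their incidence vectors.

\subsection{Leading pairs and the circuit problem}\label{sec:cone}
Let $\mathcal Z$ be a family of objects with costs and labels.
A subfamily $\mathcal Z'$ \emph{represents} $\mathcal Z$ if, for every $\bm z\in\mathcal Z$ and every $h\ne g(\bm z)$, some member of $\mathcal Z'$ costs no more than $\bm z$ and has a label different from $h$.
A \emph{leading pair} of $\mathcal Z$ consists of a cheapest member and a cheapest member among those with another label.
Members that do not exist are omitted.
Keeping two labels is a familiar device for paths in group-labeled graphs.

\begin{lemma}\label{lem:pair}
A leading pair of $\mathcal Z$ represents $\mathcal Z$.
\end{lemma}

\begin{proof}
Let $\bm z^*$ be the first member, and let $h\neq g(\bm z)$.
If $g(\bm z^*)\ne h$, take $\bm z^*$.
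Otherwise $g(\bm z)\ne g(\bm z^*)$, so the second member exists, costs no more than $\bm z$, and has a label different from $h$.
\end{proof}

In the \emph{circuit problem} we are given a unimodular configuration with nonnegative costs.
We must find a cheapest nonnegative integral dependency with a non-zero label, or report that there is none.
By Lemma~\ref{lem:decomp}, any such dependency can be turned into a directed circuit with a non-zero label and no larger cost.
So we always take the answer to be a directed circuit.

\begin{lemma}[Reduction to a cone]\label{lem:cone}
Let $(\bm m_e)_{e\in E}$ be unimodular of order $k$, let $\bm t$ be a vector, and suppose that the cost does not decrease along any nonnegative dependency.
A leading pair of
\[
\mathcal Z_{\bm t}=\Big\{\bm z\in\mathbb Z^E_{\ge0}:\sum_e z_e\bm m_e=\bm t\Big\}
\]
can be found by solving one linear program and one circuit problem of order $k$ with at most $|E|+k+1$ elements.
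\end{lemma}

\begin{proof}
Any basis of the configuration generates all its vectors over the integers.
If $\bm t$ is not an integral combination of a basis, then $\mathcal Z_{\bm t}$ is empty.
Otherwise all basic solutions of the linear relaxation are integral.
If the relaxation is feasible, Theorem~\ref{thm:tardos} gives an optimal basis with basic solution $\bm z^*$, which is the first member of the pair.
The reduced costs $w_e$ are nonnegative, vanish on the support of $\bm z^*$, and agree with $\bm c$ on all dependencies.

For every $e$ in the support of $\bm z^*$, add an element $\bar e$ with vector $-\bm m_e$, cost $0$ and label $-g_e$.
Give the old elements the costs $w_e$.
For $\bm z\in\mathcal Z_{\bm t}$, put the positive part of $\bm z-\bm z^*$ on the old elements and its negative part on the new ones.
This is a nonnegative dependency with cost $\bm c\cdot(\bm z-\bm z^*)$ and label $g(\bm z)-g(\bm z^*)$.

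Conversely, given a directed circuit $C$, add one to $z^*_e$ for each $e\in C$ and subtract one for each $\bar e\in C$.
The result is nonnegative, because $z^*_e\ge1$ whenever $\bar e$ exists.
So it lies in $\mathcal Z_{\bm t}$, and its cost and label exceed those of $\bm z^*$ by those of $C$.
Hence an optimal circuit gives the second member of the pair.
\end{proof}

\subsection{Circulations and tensions}\label{sec:base}
In this subsection and the next, we consider a circuit problem without zero vectors.
We let $V$ contain one vector from each parallel class.

\begin{lemma}\label{lem:circ}
If the dependencies of $V$ are the circulations of a given digraph, then the circuit problem can be solved in strongly polynomial time.
\end{lemma}

\begin{proof}
Replace the arc of $\bm v\in V$ by one copy for each element $e$ with $\bm m_e=\pm\bm v$, reversed if the sign is negative.
The directed circuits are now the directed cycles, and every closed walk gives a nonnegative integral dependency.
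So it suffices to find a cheapest closed walk with a non-zero label, among those of length at most the number of vertices.

Fix a start vertex, and let $\mathcal W(i,v)$ be the family of walks with $i$ arcs from it to $v$.
Then $\mathcal W(i+1,v)$ is the union, over the arcs $(v',v)$, of the families $\mathcal W(i,v')$ extended by that arc.
Representation is transitive, and it is preserved by unions and by appending a fixed arc.
By Lemma~\ref{lem:pair}, we can therefore compute inductively at most two walks that represent each $\mathcal W(i,v)$.
Taking $h=0$ shows that the representatives of the closed walks include an optimal one, for a suitable start vertex.
\end{proof}

The next lemma is a special case of a theorem of Goemans and Ramakrishnan \cite{GR95}, and we include their argument for completeness.

\begin{lemma}\label{lem:tension}
If the dependencies of $V$ are the tensions of a given digraph, then the circuit problem can be solved in strongly polynomial time.
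\end{lemma}

\begin{proof}
Replace the arc of $\bm v\in V$ by a path with one arc for each element $e$ with $\bm m_e=\pm\bm v$, directed backwards if the sign is negative.
The dependencies of the whole configuration are the tensions of the new digraph.
Call a vertex set \emph{closed} if no arc leaves it.
The arcs entering a closed set form a nonnegative tension.
Every nonnegative integral tension is a sum of such tensions, given by the upper level sets of an integral potential.

Give each vertex the total cost and label of its incoming arcs minus those of its outgoing arcs.
For a closed set $Y$, the sums $c(Y)$ and $g(Y)$ over its vertices are the cost and label of the arcs entering $Y$.
So we need a cheapest closed set with $g(Y)\neq0$.
Put $\phi(Y)=(c(Y),|Y|)$, ordered lexicographically.
Closed sets are preserved by union and intersection, and
\begin{equation}\label{eq:modular}
\phi(Y)+\phi(Z)=\phi(Y\cap Z)+\phi(Y\cup Z).
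\end{equation}
Let $Q$ minimize $\phi$ among the closed sets with a non-zero label.
Then $Q$ is neither empty nor the whole vertex set.
Call a closed set $Y$ \emph{light} if $\phi(Y)<\phi(Q)$.
Every light set has label zero.

We claim that some $v\in Q$ lies in no light subset of $Q$.
Otherwise the maximal light subsets $Y_1,\dots,Y_t$ of $Q$ cover $Q$.
Let $Z\subseteq Q$ be light and $Z\not\subseteq Y_i$.
By maximality, $Z\cup Y_i$ is not light, so $\phi(Z\cup Y_i)>\phi(Y_i)$.
Then \eqref{eq:modular} gives $\phi(Z\cap Y_i)<\phi(Z)$, and $Z\cap Y_i$ is light.
By induction, the intersection of every nonempty subfamily of $Y_1,\dots,Y_t$ is light.
Inclusion--exclusion now gives $g(Q)=0$, a contradiction.
The same argument with unions and intersections interchanged shows that some $v'\notin Q$ lies in every light superset of $Q$.

Let $Y$ be closed with $v\in Y$ and $v'\notin Y$.
Neither $Y\cap Q$ nor $Y\cup Q$ is light, so \eqref{eq:modular} gives $\phi(Y)\ge\phi(Q)$.
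Thus $Q$ is the unique smallest set among the cheapest closed sets that contain $v$ and avoid $v'$.
That set is found by a minimum cut computation \cite{Pica76}.
We try all pairs $(v,v')$ and keep the cheapest result with a non-zero label.
\end{proof}

\subsection{Removing one side of a split}\label{sec:splits}
Let $(V_1,V_2,R)$ be a split of $V$, and let $E_i$ be the set of elements whose vectors lie in $\pm V_i$.

\begin{lemma}[Interface property]\label{lem:interface}
If a directed circuit $C$ is not contained in $E_1$, then $C\cap E_1$ is a disjoint union of sets $F$ with $\sum_{e\in F}\bm m_e\in\pm R$.
\end{lemma}

\begin{proof}
The sum of the vectors of $C\cap E_1$ lies in $\spn V_1\cap\spn V_2$, and hence in $\spn R$.
The image of $E_1$ modulo $\spn R$ is unimodular, because $V_1\cup R$ is.
By Lemma~\ref{lem:decomp}, $C\cap E_1$ is a disjoint union of directed circuits $F$ of this quotient.
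For each of them, $\bm t=\sum_{e\in F}\bm m_e$ lies in $\spn R$.
It is nonzero, since $F$ is a proper subset of the circuit $C$.
In particular, there is no such $F$ if $R=\emptyset$.

Let $R_0\subseteq R$ be a basis of $\spn R$.
A dependency of $F\cup R_0$ restricts to a multiple of $\bm\chi^F$, and this restriction determines it.
So these dependencies form a line, and unimodularity shows that $\bm t$ has coordinates $0,\pm1$ in the basis $R_0$.
If $R=\{\bm p\}$, then $\bm t=\pm\bm p$.
Otherwise write
\[
\bm t=\alpha\bm p+\beta\bm q=(\alpha-\beta)\bm p+\beta(\bm p+\bm q).
\]
All of $\alpha$, $\beta$ and $\alpha-\beta$ lie in $\{0,\pm1\}$, which forces $\bm t\in\pm R$.
\end{proof}

For each $\bm t\in\pm R$, consider the family $\mathcal Z_{\bm t}$ of Lemma~\ref{lem:cone} on the elements of $E_1$, and take a leading pair.
The \emph{reduced instance} consists of $E_2$ and, for each member $\bm z$ of each pair, one new element with vector $\bm t$, cost $\bm c\cdot\bm z$ and label $g(\bm z)$.
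Its costs are nonnegative, and it is unimodular because $V_2\cup R$ is.

\begin{lemma}[Replacement property]\label{lem:replace}
The optimal value of the circuit problem is the smaller of its optimal values on $E_1$ and on the reduced instance.
\end{lemma}

\begin{proof}
Take a solution of the reduced instance and replace every new element by the vector $\bm z$ that defined it.
This gives a nonnegative integral dependency of the original instance with the same cost and label.
The vectors $\bm z$ may overlap, which is harmless because multiplicities are unbounded.

Conversely, let $C$ be an optimal directed circuit that is not contained in $E_1$.
Partition $C\cap E_1$ as in Lemma~\ref{lem:interface}, and replace the sets $F$ one at a time.
When $F$ is treated, let $-h$ be the total label of everything else.
The total label is non-zero, so $g(F)\ne h$.
By Lemma~\ref{lem:pair}, some new element has the same vector sum as $F$, costs no more, and has a label different from $h$.
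Using it keeps the total label non-zero.
We end with a solution of the reduced instance that costs no more than $C$.
\end{proof}

\subsection{A recursive algorithm}\label{sec:recursion}
The preceding lemmas combine into the following procedure.

\begin{algorithm}[H]
\caption{The circuit problem}\label{alg}
\begin{algorithmic}[1]
\State Record every zero vector with a non-zero label as a candidate, and delete all zero vectors.
\If{the order is at most $10$}
\State Record all directed circuits with a non-zero label; each has at most $10$ elements.
\ElsIf{Corollary~\ref{cor:split} returns a digraph}
\State Record the solution given by Lemma~\ref{lem:circ} or Lemma~\ref{lem:tension}.
\Else
\State Solve the problem on $E_1$ recursively, and record the solution.
\State For each $\bm t\in\pm R$, find a leading pair by Lemma~\ref{lem:cone} and one recursive call.
\State Solve the reduced instance recursively, and record the expanded solution.
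\EndIf
\State Turn a cheapest candidate into a directed circuit and return it, or report that there is none.
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:time}
Algorithm~\ref{alg} solves the circuit problem in strongly polynomial time.
\end{lemma}

\begin{proof}
A zero vector is a directed circuit and lies in no other circuit.
Correctness then follows from Lemmas~\ref{lem:circ}, \ref{lem:tension} and \ref{lem:replace}.

We show by induction that an instance of order $k\ge1$ causes at most $k^6$ calls.
At a split, put $k_1=|V_1|\le k/2$.
There are at most seven recursive calls of order $k_1$, and one of order at most $k'=k-k_1+|R|$.
Since $|R|\le3$ and $|R|<k_1$, we have $k-k'\ge k_1/4$.
Therefore
\[
k^6-(k')^6\ \ge\ k^5(k-k')\ \ge\ (2k_1)^5\cdot\frac{k_1}4\ =\ 8k_1^6\ \ge\ 1+7k_1^6,
\]
as required.

The recursion has depth at most $k$, and each level adds at most $k+12$ elements.
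A reduced cost is a combination of the current costs with coefficients $0,\pm1$.
For $\bm t\in\pm R$, a basic solution in $\mathcal Z_{\bm t}$ has entries $0$ and $1$, because $V_1\cup R$ is unimodular.
So the members of the leading pairs have entries at most $2$.
It follows that all costs and labels that occur are integral combinations of the original ones, with coefficients of polynomial size.
\end{proof}

\begin{theorem}\label{thm:nonzero}
Let $M$ be totally unimodular, $\bm b$ integral, and $\bm c\cdot\bm z$ bounded below on $\{\bm z:M\bm z\le\bm b\}$.
For any abelian group $\mathbb G$, labels $g_i\in\mathbb G$ and element $h\in\mathbb G$, the program
\[
\min\Big\{\bm c\cdot\bm z:\ M\bm z\le\bm b,\ \ \bm z\text{ integral},\ \ \sum_i z_ig_i\ne h\Big\}
\]
can be solved in strongly polynomial time.
\end{theorem}

\begin{proof}
Test feasibility of $M\bm z\le\bm b$ by Theorem~\ref{thm:tardos}.
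Then pass to standard form with the totally unimodular matrix $[M\ {-M}\ I]$, costs $(\bm c,-\bm c,\bm0)$ and labels $(\bm g,-\bm g,\bm 0)$.
Lemmas~\ref{lem:cone} and \ref{lem:time} give a leading pair of the integral solutions.
By Lemma~\ref{lem:pair}, it contains an optimal solution if there is one.
\end{proof}

\section{Computing the nucleolus}\label{sec:nucleolus}
Throughout this section, $\Gamma=(N,\gamma)$ is a unimodular game, and its core may be empty.
Subsection~\ref{sec:scheme} states a form of Maschler's scheme whose constraints are separated by Theorem~\ref{thm:nonzero}.
Subsection~\ref{sec:rounding} removes the dependence on the size of the costs.
Subsection~\ref{sec:result} derives the main theorem and its version for partition games.

\subsection{Maschler's scheme with subspaces}\label{sec:scheme}
As in \cite{EE26,KT20}, we record the fixed coalitions by a linear subspace.
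The scheme has rounds $r=1,\dots,n-1$, and round $r$ produces a coalition $S_r$ and a number $\beta_r$.
Let $L_r$ be the span of $\bm\chi^N,\bm\chi^{S_1},\dots,\bm\chi^{S_{r-1}}$, and consider
\[
(LP_r)\qquad
\begin{array}{rll}
\max&\epsilon\\
\text{s.t.}&\bm x\in X,\\
&x(S_i)=\beta_i,&\forall\ i<r,\\
&x(S)+\epsilon\le\gamma(S),&\forall\ S\text{ with }\bm\chi^S\notin L_r.
\end{array}
\]
Let $\epsilon_r$ be its optimal value, and take an optimal dual solution.
The multipliers of the last group of constraints sum to one.
Choose a coalition $S_r$ with a positive multiplier, and put $\beta_r=\gamma(S_r)-\epsilon_r$.

\begin{lemma}\label{lem:scheme}
Each $LP_r$ has a finite optimum attained at a vertex.
The nucleolus is the unique solution of $x(N)=\gamma(N)$ and $x(S_r)=\beta_r$ for $r=1,\dots,n-1$.
\end{lemma}

\begin{proof}
Suppose that $\bm\eta$ satisfies the equations of the rounds before $r$, so $LP_r$ is feasible.
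The space $L_r$ has dimension $r<n$, so some coalition $S$ lies outside it, and then so does $N\setminus S$.
Adding their constraints bounds $\epsilon$ from above.
It also shows that $\epsilon$ is constant on any line in the feasible region.
On such a line every $x(S)$ is constant too, so there is no line, and the optimum is attained at a vertex.

The coalitions in $L_r$ have constant excess on the feasible region.
By Lemma~\ref{lem:lex}, $(\bm\eta,\epsilon_r)$ is an optimal solution.
Complementary slackness gives $\eta(S_r)=\beta_r$.
After $n-1$ rounds the equations have rank $n$.
\end{proof}

\begin{lemma}\label{lem:separate}
The constraints of $LP_r$ can be separated in polynomial time.
With a violated coalition $S$, the oracle also returns a program $j$ and an integral point of $P_j$ that attain $\gamma(S)$.
\end{lemma}

\begin{proof}
Only the last group of constraints needs an argument.
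Take $\mathbb G=\mathbb Q^N/L_r$.
Label $s_i$ with the class of the $i$-th unit vector, and label all other variables with zero.
For every $j$, use Theorem~\ref{thm:nonzero} to minimize $d_j+\bm c_j\cdot\bm z-\bm x\cdot\bm s$ over the integral points of $P_j$ with a non-zero label.
By \eqref{eq:f}, the best of these solutions has $\bm s=\bm\chi^S$, where $S$ has minimum excess among the coalitions outside $L_r$, and it attains $\gamma(S)$.
Compare this excess with $\epsilon$.
\end{proof}

\subsection{Rounding the costs}\label{sec:rounding}
Let $\bm\theta$ list the entries of all $\bm c_j$ and $d_j$ and the finite bounds $\ell_i,u_i$.
A \emph{form} is a linear function of $\bm\theta$ with integral coefficients, and its \emph{norm} is the sum of their absolute values.
By Lemma~\ref{lem:normal}, each $\gamma(S)$ is the minimum of a set of forms of norm at most $h_0=D^2+1$, and this set does not depend on $\bm\theta$.
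Put
\[
\Delta=(n+1)!,\qquad \kappa=(n+2)\Delta,\qquad H=h_0\kappa^n.
\]
Every minor of the constraint matrix of $LP_r$ is at most $\Delta$ in absolute value.

Theorem~\ref{thm:FT} gives an integral vector $\bm\theta'$ on which all forms of norm at most $H$ have the same sign as on $\bm\theta$.
Its size is polynomial in the number of input entries.
Let $\Gamma'$ be the game with the same polytopes and with data $\bm\theta'$.
A form attains the cost of $S$ in $\Gamma'$ if and only if it does so in $\Gamma$.
Also $\Gamma'$ has an allocation, since this is decided by the signs of forms of norm at most $h_0+n$.

We run the scheme on $\Gamma'$, using Theorem~\ref{thm:GLS} and Lemma~\ref{lem:separate}, and we store each right-hand side as a form divided by an integer.

\begin{lemma}\label{lem:transfer}
The coalitions and dual solutions computed for $\Gamma'$ are valid choices in the scheme for $\Gamma$.
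Moreover, in round $r$ there is a positive integer $q\le\Delta^{r-1}$ such that every right-hand side of $LP_r$ is given, in both games, by a common form of norm at most $h=h_0\kappa^{r-1}$ divided by $q$.
\end{lemma}

\begin{proof}
The second statement holds for $r=1$ with $q=1$.
Assume that it holds in round $r\le n-1$, and note that $\kappa^2h\le H$.
We regard each equation as two inequalities.

By Lemma~\ref{lem:scheme}, $LP_r$ has an optimal basis for $\Gamma'$, consisting of $n+1$ linearly independent constraints.
Let $\delta\le\Delta$ be the absolute value of its determinant.
By Cramer's rule, each coordinate of the basic solution is a form of norm at most $(n+1)\Delta h$, divided by $q\delta$.
The slack of any constraint is therefore a form of norm at most
\[
\Delta h+(n+1)^2\Delta h\le\kappa^2h\le H,
\]
divided by $q\delta$.
So the basis is also primal feasible for $\Gamma$.
Dual feasibility does not depend on the data.
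Hence the basis is optimal in both games, and the optimal value is $\varphi/(q\delta)$ for a common form $\varphi$ of norm at most $(n+1)\Delta h$.

The computed dual solution has linearly independent support.
So its multipliers are integers of absolute value at most $\Delta$, divided by a common positive integer $\delta'\le\Delta$.
Its objective value is $\psi/(q\delta')$ for a known form $\psi$ of norm at most $(n+1)\Delta h$.
The form $\delta'\varphi-\delta\psi$ has norm at most $2(n+1)\Delta^2h\le H$ and vanishes at $\bm\theta'$.
It therefore vanishes at $\bm\theta$, and the computed dual solution is optimal for $\Gamma$ too.

Finally, replace $q$ by $q\delta'$.
The forms of the old right-hand sides are multiplied by $\delta'$.
The new right-hand side $\beta_r=\gamma(S_r)-\psi/(q\delta')$ has a form of norm at most $\Delta h+(n+1)\Delta h=\kappa h$.
This proves the second statement for the next round.
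\end{proof}

\subsection{The main theorem}\label{sec:result}
All the parts are now in place.

\begin{theorem}\label{thm:main}
The nucleolus of a unimodular game can be computed in strongly polynomial time.
\end{theorem}

\begin{proof}
Normalize the programs by Lemma~\ref{lem:normal}, and compute $\bm\theta'$.
By Lemma~\ref{lem:transfer}, every constraint in the scheme for $\Gamma'$ has size polynomial in the number of input entries.
So the $n-1$ rounds take time polynomial in that number.
They return the coalitions $S_r$, and they express each $\beta_r$ as a linear function of the data with coefficients of polynomial size.
Evaluate these functions at $\bm\theta$ and solve the linear system of Lemma~\ref{lem:scheme}.
\end{proof}

In the arboricity game, a coalition is partitioned into forests and pays for each part.
When the core is nonempty, the forests can be replaced by any family with a unimodular description.
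Let $f$ be a unimodular function that is finite on singletons.
In its \emph{partition game}, the cost of $S$ is the minimum of $\sum_i f(T_i)$ over the partitions of $S$ into nonempty sets $T_i$.
The next result never evaluates this minimum for a proper coalition.
Its proof uses the idea of essential coalitions, due to Huberman \cite{Hube80}.

\begin{corollary}\label{cor:partition}
If the partition game of a unimodular function has a nonempty core, then its nucleolus can be computed in strongly polynomial time.
\end{corollary}

\begin{proof}
Let $\gamma$ be the cost function of the partition game, and $\bm\eta$ its nucleolus.
The inequalities $x(S)\le\gamma(S)$ for all $S$ are equivalent to $x(T)\le f(T)$ for all $T$.
Since the core is nonempty, $\gamma(N)$ is the maximum of $x(N)$ under these inequalities, and Theorem~\ref{thm:core} computes it.

Add two programs to those of $f$.
One charges $\sum_{i\in S}f(\{i\})$ to each coalition $S$.
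The other is feasible only for $N$ and charges $\gamma(N)$.
We obtain a unimodular game $\gamma^\circ$ with $\gamma\le\gamma^\circ\le f$ and $\gamma^\circ(N)=\gamma(N)$.
It has the same core as $\gamma$.
Let $\bm\eta^\circ$ be its nucleolus, and run the scheme on $\gamma^\circ$.

Suppose that $\bm\eta$ satisfies the equations of the rounds before $r$.
Let $\bm\chi^S\notin L_r$, and take an optimal partition of $S$.
Some part $T$ has $\bm\chi^T\notin L_r$, and $\bm\eta^\circ$ lies in the core, so
\[
\gamma(S)-\eta^\circ(S)\ \ge\ f(T)-\eta^\circ(T)\ \ge\ \gamma^\circ(T)-\eta^\circ(T)\ \ge\ \epsilon_r.
\]
By Lemma~\ref{lem:lex} for the game $\gamma$, we also have $\gamma(S)-\eta(S)\ge\epsilon_r$ for all such $S$.
Since $\gamma\le\gamma^\circ$, the pair $(\bm\eta,\epsilon_r)$ is optimal for $LP_r$, and $\eta(S_r)=\beta_r$.
By induction $\bm\eta=\bm\eta^\circ$, and Theorem~\ref{thm:main} applies.
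\end{proof}

\section{The fractional arboricity game}\label{sec:fractional}
This section shows that a game defined by a well-solved linear program can have a simple core and a hard nucleolus.
The players of the \emph{fractional arboricity game} are the edges of a loopless graph $G$, and allocations are nonnegative.
A nonempty coalition $S$ pays
\[
a_f(S)=\max_{\emptyset\ne T\subseteq S}\frac{|T|}{\operatorname{rank}(T)},
\]
where the rank is taken in the graphic matroid.
By duality, this is the maximum of $x(S)$ over the vectors $\bm x\ge\bm0$ with $x(F)\le1$ for every forest $F$.
So the core is the set of optimal solutions of this program for the whole edge set.
By \cite[Lemma 2]{XF23}, it is the convex hull of the vectors $\bm\chi^{E(K)}/(|V(K)|-1)$, where $K$ ranges over the connected subgraphs of maximum density.

Call a simple graph $K$ \emph{critical} if it has $\rho+1\ge4$ vertices and $2\rho$ edges, and every vertex set $U$ with $2\le|U|\le\rho$ spans at most $2|U|-3$ edges.
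Such a graph is connected and has density $2$, and all its proper subgraphs have smaller density.
Let $G_K$ be obtained from $K$ by joining a new vertex to one old vertex by two parallel edges.
The densest connected subgraphs of $G_K$ are $K$, the parallel pair, and $G_K$ itself.
Hence the core is the segment of the vectors $\bm x^\mu$, $0\le\mu\le1$, where $\bm x^\mu$ is $\mu/\rho$ on the edges of $K$ and $1-\mu$ on the two new edges.

\begin{lemma}\label{lem:ham}
The nucleolus of the fractional arboricity game on $G_K$ is $\bm x^{1/2}$ if and only if $K$ is Hamiltonian.
\end{lemma}

\begin{proof}
Let a nonempty coalition $S$ consist of a set $S_1\subseteq E(K)$ and $j\in\{0,1,2\}$ new edges.
Its cost is $\lambda=\max\{a_f(S_1),j\}$.
Put $\alpha=\lambda-|S_1|/\rho$ and $\beta=\lambda-j$.
Both numbers are nonnegative, and
\[
e(S,\bm x^\mu)=\mu\alpha+(1-\mu)\beta.
\]
This excess varies on the core exactly when $\alpha\ne\beta$, and then $|\alpha-\beta|\ge1/\rho$.
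So at $\mu=1/2$ every varying excess is at least $1/(2\rho)$.
Equality holds exactly when $(\alpha,\beta)$ is $(1/\rho,0)$ or $(0,1/\rho)$.

The first case always occurs: take all edges except one edge of $K$.
In the second case $\lambda=j+1/\rho$, and $1\le\lambda\le2$ forces $j=1$.
Then $|S_1|=\rho+1$ and $a_f(S_1)=(\rho+1)/\rho$.
The set $S_1$ contains a cycle, say of length $l$, and $l/(l-1)\le(\rho+1)/\rho$ gives $l=\rho+1$.
Conversely, a Hamiltonian cycle together with one new edge realizes the second case.

If $K$ is Hamiltonian, the smallest varying excess is at most $\min\{\mu,1-\mu\}/\rho$, so $\mu=1/2$ is its unique maximizer.
Otherwise, all varying excesses that are smallest at $\mu=1/2$ increase with $\mu$, so $\mu=1/2$ is not a maximizer.
Lemma~\ref{lem:lex}, applied to the core, completes the proof.
\end{proof}

\begin{theorem}\label{thm:hard}
Computing the nucleolus of the fractional arboricity game is NP-hard under Turing reductions, even on planar graphs of fractional arboricity two for which the core is a line segment.
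\end{theorem}

\begin{proof}
It is NP-complete to decide whether a $3$-connected cubic planar graph $J$ is Hamiltonian \cite{GJT76}.
Replace every vertex of $J$ by a triangle.
The result $J'$ is again $3$-connected, cubic and planar, so its line graph $L$ is $4$-regular and planar.

By Harary and Nash-Williams \cite{HNW65}, $L$ is Hamiltonian if and only if some closed trail of $J'$ contains an end of every edge.
In a cubic graph such a trail is a cycle.
It must meet each new triangle and use exactly two of the three edges leaving it, so it gives a Hamiltonian cycle of $J$.
Conversely, a Hamiltonian cycle of $J$ extends to one of $J'$.
Thus $L$ is Hamiltonian if and only if $J$ is.

Let $U\subseteq V(L)=E(J')$ with $2\le|U|\le|V(L)|-2$.
Call a vertex of $J'$ mixed if it meets edges both inside and outside $U$.
Each mixed vertex accounts for two edges of $L$ that leave $U$.
If there were at most two mixed vertices, the other vertices would induce a connected graph, and all edges meeting them would lie on the same side of $U$.
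The other side would then have at most one edge, which is excluded.
So at least six edges of $L$ leave $U$, and $U$ spans at most $2|U|-3$ edges.

Now delete two disjoint edges from $L$.
The remaining graph has $2|V(L)|-2$ edges.
A set of $|V(L)|-1$ vertices spans $2|U|-2$ edges in $L$ and loses at least one of them.
Hence the remaining graph is critical.
The edges outside a Hamiltonian cycle of $L$ form a $2$-factor, which contains two disjoint edges.
So $L$ is Hamiltonian if and only if one of these polynomially many critical graphs is, and Lemma~\ref{lem:ham} decides this from the nucleolus.
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}
We have shown that total unimodularity alone makes the nucleolus computable in strongly polynomial time, as long as each player controls one variable.
The two arboricity games show how sensitive the problem is outside this class.
Rounding the fractional arboricity up gives a game with a polynomial algorithm \cite{XF23,EE26}, while leaving it unrounded gives an NP-hard problem.

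We have not settled the minimum coloring game on an arbitrary perfect graph, studied by Okamoto \cite{Okam08}.
Example~\ref{ex:games} covers the graphs with a totally unimodular clique matrix.
For the general case it would suffice to find a maximum weight stable set with a non-zero label in a perfect graph.
Our recursion relies on the bounded interface of a split, and the skew partitions of perfect graphs have no such bound.

\end{document}
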